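\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{Finite order solutions and integrability of ultra-discrete equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 39A36; Secondary 14T90, 30D35, 37E30}
\maketitle

\section{Introduction}

Tropical Nevanlinna theory was introduced by Halburd and Southall \cite{HS} as a means of recognizing integrable ultra-discrete equations. In the complex plane, meromorphic solutions of finite order single out the discrete Painlev\'e equations \cite{HK}. Halburd and Southall proposed, on the strength of examples and numerical evidence, that having sufficiently many tropical meromorphic solutions of finite order is the Painlev\'e property for ultra-discrete equations. In this paper we prove that this criterion does detect integrability, for all invertible autonomous equations of second order with rational coefficients and bounded orbits. Without the assumption on the orbits, we prove that either all solutions have finite order or some solution grows exponentially.

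\medskip

We use the framework of Laine and Tohge \cite{LT}. A continuous piecewise linear function $y:\R\to\R$ with real slopes is \emph{tropical meromorphic}. A point $b$ where the slope drops by $\tau(b)>0$ is a pole of multiplicity $\tau(b)$, and
$$m(r,y)=\tfrac12\bigl(y^+(r)+y^+(-r)\bigr),\qquad N(r,y)=\tfrac12\sum_{|b|<r}\tau(b)(r-|b|).$$
The characteristic $T=m+N$ satisfies the Jensen formula $T(r,y)-T(r,-y)=y(0)$. The order and the hyper-order of $y$ are the upper limits of $\log T/\log r$ and $\log\log T/\log r$. The model equation is
\begin{equation}\label{scalar}
y(x+1)\otimes y(x-1)=R(y(x)),\quad\text{i.e.}\quad y(x+1)+y(x-1)=R(y(x)),
\end{equation}
where $R$ is tropical rational, that is, continuous and piecewise linear with finitely many pieces and integer slopes.

\medskip

For $R(y)=cy$, it is shown in \cite{LT} that non-trivial solutions have order at most two if $|c|\le2$ and hyper-order one if $|c|>2$. Non-linear equations are left open there. The value distribution theory has since been developed much further, see \cite{KLT}, \cite{KT}, \cite{CKW}. The general results on \eqref{scalar} known to us, however, are sufficient conditions for infinite order in terms of the slope of $R$ at infinity, see \cite{HS}, Theorem 4.3, and \cite{CKW}. On the integrable side, Nobe \cite{No} linearized the ultra-discrete QRT maps on tropical elliptic curves, and a computer search by Zolkin, Kharkov and Nagaitsev \cite{ZKN} produced over a hundred families of equations \eqref{scalar} with invariant polygons. We know of no earlier result deriving integrability from slow growth.

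Our theorems are tropical counterparts of the classification of birational surface maps by degree growth, due to Diller and Favre \cite{DF} after Gizatullin. They do not follow from it, since a birational lift bounds the tropical growth only from above; compare \cite{HP}. The decomposition into annuli that we obtain is also reminiscent of the work of Franks and Handel \cite{FH} on diffeomorphisms of entropy zero. In our setting the annuli are locally finite in number and carry explicit linearizing coordinates.

\medskip

We first state the results and collect some growth estimates. Next, using the Poincar\'e--Birkhoff theorem, we show that slow growth forces invariant polygons to exist near every bounded component of periodic points. The main step is to continue these families of polygons. This rests on two arithmetic arguments, one with the modular curves $Y_1(q)$ and one with reduced bases of $\Z^2$. In the final part we assemble the proofs.

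\section{Main theorems}

\begin{definition}
A \emph{tropical automorphism} is a homeomorphism $F$ of $\R^2$ for which the plane can be divided into finitely many closed convex rational polygons, bounded or not, on each of which $F(z)=Az+b$ with $A\in\mathrm{GL}_2(\Z)$ and $b\in\Q^2$.
\end{definition}

This covers every map such that $F$ and $F^{-1}$ are given by max-plus rational expressions with integer exponents and rational coefficients. We consider tropical meromorphic solutions $Y=(y_1,y_2)$ of
\begin{equation}\label{system}
Y(x+1)=F(Y(x)),
\end{equation}
and put $T(r,Y)=T(r,y_1)+T(r,y_2)$. If $R$ has rational coefficients, then \eqref{scalar} is the case $F(u,v)=(v,R(v)-u)$. Every piecewise linear path $Y:[0,1]\to\R^2$ with $Y(1)=F(Y(0))$ extends to a unique solution. In particular, for any $p\in\R^2$ and $w\in\Z^2$ there is a solution with integer slopes that equals $p+xw$ for small $x\geq0$.

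If $F^k(p)=p$, the \emph{germ} of $F^k$ at $p$ is the map
$$g(w)=\lim_{\varepsilon\to0+}\varepsilon^{-1}\bigl(F^k(p+\varepsilon w)-p\bigr).$$
The germ of $F^k$ at infinity is $F_\infty^k$, where $F_\infty(w)=\lim_{s\to+\infty}F(sw)/s$.

\begin{definition}
The map $F$ has a \emph{hyperbolic cycle} if the germ $g$ of some iterate, at a fixed point or at infinity, satisfies $g(w)=\lambda w$ with $w\neq0$, $\lambda>0$ and $\lambda\ne1$. A \emph{first integral} of $F$ is a continuous function $H$ on $\R^2$, piecewise linear with finitely many pieces on bounded sets and constant on no non-empty open set, such that $H\circ F=H$.
\end{definition}

\begin{theorem}\label{dich}
Let $F$ be a tropical automorphism.

(i) If $F$ has no hyperbolic cycle, there is a number $d$ such that $T(r,Y)=O(r^d)$ for all solutions of \eqref{system}.

(ii) If $F$ has a hyperbolic cycle, some solution with integer slopes satisfies $\log T(r,Y)\asymp r$, and so has hyper-order one.
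\end{theorem}

\begin{theorem}\label{integ}
Let $F$ be a tropical automorphism all of whose orbits are bounded. Then exactly one of the following holds.

(i) Some iterate of $F$ is the identity. Then $F$ has a first integral, and all solutions are periodic, hence of order at most two.

(ii) No iterate is the identity, and $F$ has a first integral. Then $T(r,Y)=O(r^4)$ for all solutions, and $T(r,Y)\asymp r^4$ for some solution with integer slopes.

(iii) $F$ has no first integral. Then it has a hyperbolic cycle, and some solution with integer slopes has hyper-order one.

In particular, $F$ has a first integral if and only if all solutions have finite order, and this is the case as soon as $\log^+T(r,Y)=o(r)$ for all solutions with integer slopes.
\end{theorem}

Both theorems come from the following description of the dynamics, which also solves the equation on its bounded orbits.

\begin{theorem}\label{struct}
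Suppose that $F$ has no hyperbolic cycle. Then there is a locally finite family of disjoint polygonal domains, whose closures cover the plane, such that each domain $U$ is invariant under an iterate $G=F^k$ and is of one of three types.

(P) $G$ is the identity on $U$.

(B) $U$ is an annulus with piecewise linear coordinates $(\theta\bmod\ell(t),\,t)$ in which
$$G(\theta,t)=(\theta+\omega(t),t),$$
where $\omega$ and $\ell$ are affine functions and $\omega/\ell$ is not constant.

(E) Every orbit in $U$ tends to infinity in both directions of time.
\end{theorem}

\begin{remark}
A single solution of finite order proves nothing. The map of $y(x+1)+y(x-1)=|y(x)|+1$ has both a periodic hexagon and hyperbolic cycles \cite{De}.
\end{remark}

\begin{example}
Boundedness is needed in Theorem \ref{integ}. Take $R(y)=2|y|$. The map $F$ is homogeneous, its only periodic ray is $u=v>0$, and it is a shear near this ray. So all solutions have finite order by Theorem \ref{dich}. Near a generic point of the ray, a first integral would equal $H_0+\kappa_\pm|v-u|$ on the two sides. For $0<\alpha<2\beta$, the orbit $\dots,\alpha,-\beta,2\beta-\alpha,\dots$ comes in along the ray with step $\alpha+\beta$ and leaves with step $3\beta-\alpha$. Hence $\kappa_-(\alpha+\beta)=\kappa_+(3\beta-\alpha)$ for all small $\alpha,\beta$ of this kind. Thus $\kappa_\pm=0$, and there is no first integral.
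\end{example}

\section{Growth estimates}

\begin{lemma}\label{growth}
Let $Y$ be a solution of \eqref{system}.

(i) If $Y$ has $O(|n|^a)$ linear pieces and slopes $O(|n|^b)$ on $[n,n+1]$, where $a,b\geq0$, then $T(r,Y)=O(r^{a+b+2})$.

(ii) $\log^+T(r,Y)=O(r)$.

(iii) If $V(r)$ is the sum of the total variations of $y_1'$ and $y_2'$ on $(-r,r)$, then $T(2r,Y)\ge\frac14rV(r)-O(1)$.
\end{lemma}

\begin{proof}
In (i), the poles in $(-r,r)$ have total multiplicity $O(r^{a+b+1})$, and $|Y(\pm r)|=O(r^{b+1})$. The same count gives (ii), since $F^{\pm1}$ multiplies the number of pieces and the slopes of a path by bounded factors. For (iii), use $2T(2r,y)-y(0)\ge N(2r,y)+N(2r,-y)$.
\end{proof}

\begin{proposition}\label{hyp}
If $F$ has a hyperbolic cycle, then $\log T(r,Y)\asymp r$ for some solution with integer slopes. If the cycle is at infinity, $F$ has an unbounded orbit. If it is finite, $F$ has no first integral.
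\end{proposition}

\begin{proof}
After doubling $k$ and, if necessary, reversing time, we may assume that $g$ preserves orientation and that $\lambda>1$. Then $\lambda$ is an eigenvalue of a linear piece $A\in\SL$ of $g$. The direction $w$ is therefore irrational, and $g=A$ on a narrow cone about $w$, which $A$ expands and maps into itself.

Let the cycle be at a finite point $p$. Take $w_0\in\Z^2\setminus\{0\}$ in the cone, and a solution equal to $p+xw_0$ for small $x\ge0$. Its right derivative at $kn$ is $A^nw_0$, so Lemma \ref{growth} gives the first claim. If $H$ is an invariant piecewise linear function, then near $p$ the function $H-H(p)$ is a linear form $l$ on a narrow sector with $w$ as one side. As $A$ maps this sector into itself, $l\circ A=l$. Hence $l=0$, and $H$ is not a first integral.

If the cycle is at infinity, $F^k$ is affine far out in the cone. If $z_0$ is the fixed point of that affine map and $s$ is large, then $z_0+\lambda^nsw$, $n\ge0$, is an orbit of $F^k$. A solution through $z_0+sw$ has exponentially large slopes, and Lemma \ref{growth} applies again.
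\end{proof}

\emph{From now on, until Theorem \ref{struct} has been proved, $F$ has no hyperbolic cycle.} We shall use the following theorem of Ghys and Sergiescu \cite{GS}; see \cite{DL} for this formulation.

\begin{theorem}\label{GS}
A positively homogeneous homeomorphism of $\R^2$, given on finitely many rational sectors by matrices in $\SL$, has a periodic ray.
\end{theorem}

Write $v\wedge z=\det(v,z)$, and let $\Aff=\SL\ltimes\Z^2$. An \emph{integral function} is a function $v\wedge z+c$ with $v\in\Z^2$ primitive and $c\in\Z$. Its zero set is an \emph{integral line}. An element of $\Aff$ fixing the integral line $w\wedge z+c=0$ pointwise is an \emph{integral shear}
$$z\mapsto z+m(w\wedge z+c)w,\qquad m\in\Z.$$

We may replace $F$ by an iterate and conjugate it by $z\mapsto Nz$. This does not affect the bounds in Lemma \ref{growth}(i), and a first integral $H$ of $F^k$ gives the first integral $\max_{0\le j<k}H\circ F^j$ of $F$. We therefore assume that
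\begin{itemize}
\item the pieces of $F$ belong to $\Aff$;
\item $F_\infty$ has an invariant ray;
\item the edges of the subdivision of $F$, and those of the polyhedron $\Fix F$, lie on integral lines.
\end{itemize}
Then the \emph{creases} of every iterate, that is, the segments across which it is not affine, lie on integral lines. The two pieces along a crease differ by an integral shear. Since $F$ permutes each lattice $q^{-1}\Z^2$, a rational point with bounded orbit is periodic. Finally, if a germ has an invariant ray, then all its periodic rays are invariant, and they are fixed pointwise because there is no hyperbolic cycle.

\section{Periodic points}\label{per}

Each set $\Fix F^k$ is a finite union of rational convex polyhedra. A component of it that is not a point will be called a \emph{core}. At each point of such a core $K$, the germ of $F^k$ has a fixed ray. By the last observation above, $K$ is also a component of $\Fix F^{jk}$ for all $j\geq1$. So distinct cores are disjoint. By Theorem \ref{GS}, every periodic point lies in a core.

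Let $G$ be an iterate fixing $K$ pointwise. We cut $\partial K$ by finitely many \emph{corners} into \emph{edges}, so that $G$ is given by one piece along each side of an edge that faces away from $K$. Take affine coordinates $(a,b)$ with linear part in $\SL$ such that the edge lies on $b=0$ and the side in question is $b>0$. We call $b$ the \emph{height}. There
\begin{equation}\label{shear}
G(a,b)=(a+mb,b),\qquad m\in\Z\setminus\{0\}.
\end{equation}

Near a corner, the complement of $K$ consists of open sectors. In each of them the germ $g$ has no invariant ray, so it moves all rays from one bounding ray towards the other. By \eqref{shear}, points approach the corner along the first of these rays and leave along the second. The edges thus form coherently oriented chains, which we call the \emph{sides} of $K$. A side is either closed and bounded, or it begins and ends with a half-line. The part of a thin neighbourhood of $K$ that lies outside $K$ and along a side is the \emph{collar} of that side.

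In a sector at a corner, choose a ray very close to the incoming edge, and let $\Sigma$ be the sector between this ray and its image. For some $j$, the sector $g^j(\Sigma)$ lies in the region where $g$ is the shear of the outgoing edge. We call $g^j|\Sigma$ the \emph{transition map} of the corner. An orbit that follows the incoming edge at a small height $b$ lands in $\Sigma$ at distance $O(b)$ from the corner. After $j$ more steps it follows the outgoing edge at a height comparable to $b$. In particular:
\begin{equation}\label{escape}
\parbox{0.82\textwidth}{an orbit starting in the collar of an unbounded side, close enough to a given point of that side, follows the side to infinity.}
\end{equation}

\begin{lemma}\label{index}
The collar of a bounded side is fibred by segments over a circle, in such a way that $G$ moves every point close to the side off its own fibre. The same holds for a punctured neighbourhood of an isolated fixed point of $G$. If such a collar is embedded in a plane in any way, the fixed point index of $G$ along a cross-section close to the side, or to the point, equals $1$.
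\end{lemma}

\begin{proof}
At each corner take two rays, close enough to the two edges that $G$ is the shear \eqref{shear} between ray and edge. Fibre the sector between the two rays by rays. Fibre the remaining thin trapezoids by segments transversal to the edges. At an isolated fixed point the germ has no invariant ray, and we fibre by rays. If $\gamma$ is a cross-section, sliding along the fibres deforms $G|\gamma$, without creating fixed points, to a map $\gamma\to\gamma$. Such a map has index $1$.
\end{proof}

We need the Poincar\'e--Birkhoff theorem in the following form.

\begin{theorem}\label{PB}
Let $\Pi$ be an embedding of $(\R/\Z)\times[s_1,s_2]$ into $(\R/\Z)\times\R$ that preserves area and orientation and is homotopic to the inclusion. Suppose that the signed area between a boundary circle and its image is zero. If a lift of $\Pi$ moves all points of one boundary line to the right and all points of the other to the left, then this lift has a fixed point.
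\end{theorem}

Rebelo \cite{Re}, see also \cite{DR}, proves this for an area-preserving embedding of a plane disc that fixes the origin, and an annulus bounded by two star-shaped curves. To pass to that setting, identify a half-cylinder with the punctured plane. By the area condition, $\Pi$ extends over the inner disc, by the theorems of Schoenflies and of Oxtoby and Ulam \cite{OU}.

\begin{lemma}\label{twist}
Let $G$ be an iterate of $F$ or $F^{-1}$, and let $W\subset\R^2$ be an open annulus with a distinguished end and an angular coordinate in $\R/\Z$. Assume the following near that end.

(a) $G$ advances the angle by a continuous amount $\delta\in(0,1)$.

(b) There is a region $D\subset W$ running out to the end, with area-preserving coordinates $(\varphi,s)$, $0\le\varphi\le1$, such that $G(0,s)=(1,s)$.

(c) The orbit of a point $z\in D$ with $\varphi<1$ first returns to $D\cap\{\varphi<1\}$ after $\nu(z)$ steps, having gone once round $W$. As $z$ tends to the end, $\nu(z)\to\infty$ and this whole piece of orbit tends to the end.

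Then every neighbourhood of the end contains a $G$-invariant closed polygonal curve, not contractible in $W$, whose points have a common period $n$ and go once round $W$ in $n$ steps.
\end{lemma}

\begin{proof}
Gluing the two sides of $D$ gives a cylinder, on which the first return map is an embedding $\Pi$ preserving area and orientation. For $0\le\varphi<1$ and $j\in\Z$ put $\Psi(\varphi+j,s)=G^j(\varphi,s)$. This is a local homeomorphism from the universal cover of the cylinder to the plane. The formula
$$\Pi_n(\varphi,s)=(\varphi'+n-\nu,s'),\qquad(\varphi',s')=G^\nu(\varphi,s),\quad0\le\varphi<1,$$
defines a lift of $\Pi$ with $\Psi\circ\Pi_n=G^n\circ\Psi$. Choose $s_1$ close to the end. Then choose $n$ with $\nu<n-1$ on $s=s_1$, and $s_2$ with $\nu>n+1$ on $s=s_2$.

To check the area condition, let $\eta$ be a primitive of the area form and write $G^*\eta-\eta=df$. For a path $\gamma$ from $\zeta$ to $\zeta+(1,0)$ put
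$$\mathcal A(\gamma)=\int_{\Psi\gamma}\eta-f(\Psi\zeta).$$
By Stokes' theorem, the difference of two values of $\mathcal A$ is the signed area between the two loops in the cylinder. The path $\Psi\gamma$ runs from a point $z$ to $Gz$, so replacing it by its image under $G$ does not change $\mathcal A$. Hence $\mathcal A(\Pi_n\gamma)=\mathcal A(\gamma)$.

By Theorem \ref{PB}, the set $X$ of fixed points of $\Pi_n$ between $s_1$ and $s_2$ is not empty. On $X$ we have $\nu=n$, and $\Psi$ identifies $X$ locally with $\Fix G^n$. In particular, $X/\Z$ is a finite polyhedron.

Suppose that all components of $X$ are compact. Two points of $X$ with the same image under $\Psi$ differ by an integer translation, and no such translation preserves a compact component. So $\Psi$ maps a neighbourhood of each component homeomorphically onto a neighbourhood of a component of $\Fix G^n$. By Lemma \ref{index}, each component of $X$ is closely surrounded by a Jordan curve of index $1$. The outermost of these curves bound disjoint discs in the cylinder that cover $X/\Z$, so the total index is positive. But $\Pi_n-\mathrm{id}$ has winding number zero along both boundary circles. This is a contradiction.

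Hence $X/\Z$ contains a non-contractible simple loop, and $X$ contains a path from some $\zeta$ to $\zeta+(1,0)$. Its image $\gamma$ under $\Psi$ joins a point $z$ to $Gz$. Along $\gamma$ the angle changes by $\delta(z)+e$ with $e\in\Z$, and along $G^j\gamma$ by $\delta(G^jz)+e$. The closed curve formed by $\gamma,G\gamma,\dots,G^{n-1}\gamma$ therefore has winding number $1+ne\neq0$.
\end{proof}

\section{Behaviour at infinity}

\begin{proposition}\label{inf}
Every unbounded core is a component of $\Fix F$. Moreover, one of the following holds.

(I) Every disc is surrounded by an invariant closed polygonal curve of periodic points. In particular, all orbits are bounded.

(II) The non-fixed points with bounded orbits form a bounded set. Every forward orbit that tends to infinity enters an open set $O$ such that the forward orbit of each point of $O$ tends to infinity within one polygon of $F$, on which $F$ has unipotent linear part. The same holds for $F^{-1}$.
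\end{proposition}

\begin{proof}
Let $w$ be a ray fixed by $F_\infty$. Take linear coordinates $(a,b)$ of determinant one in which $w$ is the positive $a$-axis. For small $\varepsilon$ and large $a_0$, consider the \emph{zone} $a>a_0$, $|b|<\varepsilon a$. The edges of the subdivision that meet it are parallel to $w$, and the pieces of $F$ there have linear parts fixing $w$. Thus in the zone
\begin{equation}\label{zone}
F(a,b)=(a+\psi(b),b+c),\qquad\psi(b)=m_\pm b+O(1)\ \text{ for }\pm b>0.
\end{equation}
An unbounded core contains a half-line, whose direction is fixed by $F_\infty$. By \eqref{zone}, periodicity forces $c=0$ and $\psi(b)=0$ far out on it. This proves the first assertion.

We lift angles along orbits by means of the lift of $F_\infty$ that has fixed points. Give a fixed ray the sign of its constant $c$, possibly $0$. Give any other ray the sign of its angular displacement under $F_\infty$. Far out, no orbit steps backwards across a ray of sign $\ge0$, or forwards across a ray of sign $\le0$. Consequently, the lifted angle of an orbit that tends to infinity has a limit in $[-\infty,\infty]$.

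Suppose that this limit is finite. Then the limit ray is fixed, and the orbit stays in its zone. If $c=0$, then $b$ is constant and $\psi(b)>0$. If $c>0$, then $b\to\infty$, and $b/a\to0$ forces $m_+>0$. The rays just above $w$ then have negative sign, and the orbit enters the invariant open set $a>a_0$, $b_0<b<\varepsilon a$, where $b_0$ is large. The case $c<0$ is symmetric. In all cases there is an open set $O$ as in (II), and the rays do not all have the same non-zero sign.

\medskip

\emph{Case 1: all rays have the same non-zero sign}, say positive. Then $m_\pm\le0$ in \eqref{zone}, and so $z\wedge F(z)=ac-b\psi(b)>0$ in each zone, if $\varepsilon$ is small. Hence the angle increases at every step in $\Omega=\{|z|\ge\rho\}$, for large $\rho$. Every forward or backward orbit contained in $\Omega$ winds round infinitely often. This is clear if it returns infinitely often to a compact set, and otherwise it follows from the previous paragraph.

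Given $\rho'\ge\rho$, an orbit that starts sufficiently far out makes two turns before it can leave $\{|z|\ge\rho'\}$. Otherwise a limit of such pieces of orbit, read backwards, would be a backward orbit in $\Omega$ with finite winding. We may now apply Lemma \ref{twist} to $G=F$, with $D=\{0\le b\le c\}$ in one zone, $\varphi=b/c$ and $s=ca-\psi(0)b$. Here $\nu\to\infty$ because $F_\infty$ fixes the ray of the zone. This gives (I).

\medskip

\emph{Case 2: there is a ray of sign $\geq0$ and a ray of sign $\le0$.} Far out, lifted angles are then bounded, so the assertion on $O$ has been proved. Cut the plane by finitely many rays, including these two, into closed sectors each of which either contains no fixed ray or lies far out in a zone. For large $\rho$, each of these rays is crossed in at most one direction in $\Omega$.

A forward orbit contained in $\Omega$ thus ends in one sector, which must lie in a zone. By \eqref{zone}, either it tends to infinity, or it is a fixed point and $c=0$. In both cases each nearby point is fixed or has an unbounded orbit.

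Let $Z$ be the set of non-fixed points with bounded orbits. We have shown that no point of $\overline Z$ has its forward orbit in $\Omega$, and the same holds for backward orbits. If $Z$ were unbounded, it would contain arbitrarily long pieces of orbit in $\Omega$ starting from a fixed compact set. A limit of their initial points would have its forward orbit in $\Omega$. So $Z$ is bounded.
\end{proof}

\section{Bands of invariant polygons}

\begin{definition}
A \emph{band} for an iterate $G$ is an open annulus $B\subset\R^2$ with a function $h:B\to I$ onto a bounded open interval, having the following properties.

(a) The function $h$ is made of integral functions $v\wedge z+c$, locally finite in number. It is a fibration whose fibres $C_t=h^{-1}(t)$, the \emph{leaves}, are simple closed polygons.

(b) $h\circ G=h$. Parametrize $C_t$ by the \emph{lattice length} $\theta$, defined by $dz=v\,d\theta$. Since $G$ preserves $h$ and area, it rotates $C_t$, of total length $\ell(t)$, by an amount $\omega(t)$.

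(c) The functions $\ell$ and $\omega$ are affine, and $\omega/\ell$ is not constant.
\end{definition}

We call $t$ the \emph{level} of $C_t$. The functions $\omega$ and $\ell$ take rational values at rational $t$, so their coefficients are rational. Hence leaves of rational level consist of periodic points, and leaves of irrational level are rotated irrationally.

\begin{proposition}\label{collar}
The height extends to a $G$-invariant function $b$ on the collar of any bounded side. For a suitable $t_0\in\Q$, the function $h=t_0+b$ makes $\{0<b<\varepsilon\}$ a band.
\end{proposition}

We call $t_0$, taken modulo $1$ and up to sign, the \emph{level of the side}.

\begin{proof}
Replacing $G$ by its inverse if necessary, we have $m>0$ in \eqref{shear} on all edges of the side. Lemma \ref{twist} applies to the collar. Indeed, take the angle from Lemma \ref{index}, and near an interior point $a=0$ of an edge take
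$$D=\{0\le a\le mb\},\qquad\varphi=a/(mb),\qquad s=mb^2/2.$$

Write the linear pieces of the transition maps as matrices, in the coordinates $(a,b)$ of the incoming and outgoing edges. We claim that they are all upper triangular. Suppose that the piece on some sector $\Sigma'$ is not. The curves of Lemma \ref{twist} meet every fibre of the collar, so they contain points $z$ in the interior of $\Sigma'$. As $z$ is not isolated in $\Fix G^n$, some linear piece of $G^n$ at $z$ has trace $2$.

On the other hand, each such piece is conjugate to a product
$$M_1P^{n_1}\cdots M_kP^{n_k},\qquad P=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
with one factor $M_i$ for each corner. The $M_i$ belong to a fixed finite set, one of them is not upper triangular, and all $n_i\to+\infty$ as the curve approaches the side. Absorb the upper triangular $M_i$ into the neighbouring powers of $P$, which can be done up to sign. The trace is then a polynomial of degree one in each remaining exponent. Its coefficients are bounded, and its leading coefficient is, up to sign, the product of the non-zero lower left entries. So the trace tends to infinity in modulus, a contradiction.

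Thus the transition maps preserve the height, and $b$ extends by invariance. It is positive and homogeneous in the sector at each corner, so its level sets are simple closed polygons. Choose $t_0$ so that $t_0+b$ is an integral function along one edge. Then all its pieces are integral, by invariance. Finally, $\ell$ is affine with $\ell(t_0)>0$, and $\omega=m(t-t_0)$.
\end{proof}

\begin{lemma}\label{unique}
Suppose that two bands meet. After one of the functions $h$ is replaced by $\pm h+j$, $j\in\Z$, they have the same leaves at all levels common to their intervals. Their union is a band for any iterate for which one of them is.
\end{lemma}

\begin{proof}
A leaf of irrational level is the orbit closure of each of its points, under any iterate that preserves the leaves. So the two bands share the leaf through each non-periodic common point and, by continuity, through each common point. The region between two common leaves belongs to both. There the gradients of the two functions are parallel and primitive, so $h'=\pm h+j$. The interval of common levels cannot end inside both intervals, since a limit of common leaves is common.

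Let the first band be a band for $G=F^k$ and the second for $F^{k'}$. Applying the first part to the second band and its image under $G$, we see that $G$ preserves all its leaves. The rotations satisfy $k'\omega_G\equiv k\omega_{F^{k'}}$ modulo $\ell$, so $\omega_G$ is affine.
\end{proof}

\begin{lemma}\label{bounded}
Every band is bounded. Only finitely many pairwise disjoint bands whose areas exceed a given positive constant can meet a given disc.
\end{lemma}

\begin{proof}
In case (II) of Proposition \ref{inf}, all bands lie in one bounded set. In case (I), let $\gamma$ be a closed curve of periodic points surrounding a large disc. If a band meets $\gamma$, then $\gamma$ is one of its leaves, because $\gamma$ is connected and misses the leaves of irrational level. So at most one of a family of disjoint bands meets $\gamma$, which gives the second claim. A band has finite area $\int\ell\,dt$, so the areas enclosed by its leaves are bounded. It therefore misses $\gamma$ when the disc is large enough, which gives the first claim.
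\end{proof}

The function $h$ is affine off a locally finite graph with rational vertices. We call the edges of this graph \emph{walls}. They are transversal to the leaves, since a primitive gradient cannot jump across a leaf of a fibration. A \emph{flat chart} is a local homeomorphism $(\theta,h)$ into $\R^2$ with pieces in $\Aff$ and with creases only along walls.

\begin{lemma}\label{wall}
Each wall lies on an integral line, and the pieces of $h$ on its two sides satisfy $h_+=h_-\circ S$, where $S$ is an integral shear along that line. The function $\ell$ has integer coefficients.
\end{lemma}

\begin{proof}
Take a point $z$ of irrational level on the wall. Its leaf meets finitely many walls, so some $G^nz$ lies on none. Since $h=h\circ G^n$, the wall is a crease of $G^n$ near $z$. This gives the first statement.

It follows that flat charts exist at all points except possibly the vertices. They are unique up to maps $(\theta,t)\mapsto(\theta+\alpha+\beta t,t)$ with $\alpha,\beta\in\Z$. Continuing a flat chart once round a leaf of irrational level changes it by $(\theta,t)\mapsto(\theta+\ell(t),t)$. So $\ell$ has integer coefficients.
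\end{proof}

\section{Continuation of bands}

A band might fail to continue in two ways. It might meet a complicated core, or its leaves might become more and more complicated without converging to a polygon. We show that the first happens only at levels in $\frac16\Z$, and the second never. For a primitive vector $w$, let $P_w\in\SL$ be the map $z\mapsto z+(w\wedge z)w$.

\begin{lemma}\label{modular}
Let $p\in\Q^2$ have denominator $q\ge4$. Let $M=P_{w_1}^{m_1}\cdots P_{w_k}^{m_k}$, where all $w_i\wedge p\in\Z$. Suppose that $Mv=\pm v$ for a primitive $v$ with $v\wedge p\notin\Z$. Then $M$ is the identity. Moreover, if the action of each factor on the circle of rays is lifted to the homeomorphism of $\R$ that has fixed points, then the product of the lifts is the identity.
\end{lemma}

\begin{proof}
The group $\Gamma=\{A\in\SL:Ap\equiv p\bmod\Z^2\}$ is conjugate to $\Gamma_1(q)$, and is torsion-free since $q\ge4$. It is the fundamental group of the punctured surface $Y_1(q)$. The punctures correspond to the $\Gamma$-orbits of pairs $\pm w$ of primitive vectors, and the stabilizer of $\pm w$ is generated by a simple loop round the puncture. The class $\pm(w\wedge p)\bmod1$ depends only on the orbit. If it is zero, the stabilizer is generated by $P_w$.

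The numbers $w\wedge p$ take all $q$ values in $q^{-1}\Z/\Z$. As $q\ge4$, there is a puncture whose class is neither $0$ nor $\pm(v\wedge p)$. The loops round all the other punctures can be chosen as part of a free basis of $\Gamma$. The exponent sum of the basis element belonging to $v$ vanishes on each $P_{w_i}$, and is injective on the stabilizer of $\pm v$. Hence $M$ is the identity.

Now lift the action of each basis element to $\R$, using the lift with fixed points for the punctures of class zero. This defines a homomorphism on the free group $\Gamma$. Each $P_{w_i}$ is conjugate to one of those basis elements or to its inverse, so its image is its lift with fixed points. The last assertion follows.
\end{proof}

\begin{proposition}\label{cross}
If a core $K$ has a bounded side of level $t_*\notin\frac16\Z$, then $K$ is a leaf of a band.
\end{proposition}

\begin{proof}
The edges of this side do not lie on integral lines. By Proposition \ref{inf} and our normalization, $K$ is therefore bounded. No iterate has a crease along these edges, so the shear \eqref{shear} holds on both sides of each of them. The opposite side of each edge thus belongs to a side of $K$ of the same level. As $K$ is connected, it is a graph and all its sides have level $t_*$. By Proposition \ref{collar}, all their collars are bands.

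Let $p$ be a corner. Going round $p$, put $h=t_*+b$ and $h=t_*-b$ on the successive sectors in turn, choosing the first sign so that the first piece $h_1=v\wedge z+c$ is integral. Then $h$ is affine across the edges of $K$. Since $v\wedge p\equiv t_*$, the denominator of $p$ is at least $4$.

By Lemma \ref{wall}, at the successive walls $h$ changes by integral shears $S_1,\dots,S_k$ along lines through $p$. After a full turn we reach the piece $h_1\circ S_1\cdots S_k$, and this equals $t_*\pm(h_1-t_*)$. So Lemma \ref{modular} applies to the linear part of $S_1\cdots S_k$.

Let $\chi$ be the map equal to the identity before the first wall, and to $S_1\cdots S_i$ after the $i$th wall. By Lemma \ref{modular}, $\chi$ closes up and has degree one about $p$. It is thus a local homeomorphism with $h=h_1\circ\chi$. Hence exactly two edges of $K$ meet at $p$, and there is a flat chart at $p$.

It follows that $K$ is a simple closed polygon, covered by flat charts. Continuing one of them round $K$, as in Lemma \ref{wall}, shows that $\ell$ is affine across $t_*$. So is $\omega=m(t-t_*)$.
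\end{proof}

For a primitive vector $v$, let $u(v)$ be the unique integer vector $u$ with $v\wedge u=1$ and $0\le\langle u,v\rangle<|v|^2$. For $A\in\SL$, define an integer $\sigma(A,v)$ by
$$Au(v)=u(Av)+\sigma(A,v)\,Av.$$

\begin{lemma}\label{frame}
For fixed $A$, we have $\sigma(A,v)=0$ for all but finitely many $v$.
\end{lemma}

\begin{proof}
Write $u=\alpha v+v^\perp/|v|^2$, where $v^\perp$ is $v$ turned through a right angle. Since $|u|\ge1$ and $|u-v|\ge1$, both $\alpha$ and $1-\alpha$ are at least $|v|^{-1}-|v|^{-2}$. Hence $\langle Au,Av\rangle/|Av|^2=\alpha+O(|v|^{-2})$ lies in $(0,1)$ for large $|v|$.
\end{proof}

\begin{proposition}\label{close}
Let $B$ be a band for $G$ over $(t_0,t_*)$. If $t_*$ is rational, the leaves close to $t_*$ are those of the collar of a bounded side of level $t_*$. If $t_*$ is irrational, $B$ extends to a band over a larger interval containing $t_*$.
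\end{proposition}

\begin{proof}
Let $L$ be the set of limits of sequences $z_n\in B$ with $h(z_n)\to t_*$. It is $G$-invariant and disjoint from $B$, and it is compact by Lemma \ref{bounded}.

\medskip

\emph{Step 1: $L$ contains a segment.} Let $\mathcal P$ be the discrete set of primitive vectors. On $\R^2\times\mathcal P$ put
$$\widehat G(z,v)=(Gz,DG(z)v),\quad\sigma(z,v)=\sigma(DG(z),v),\quad\xi(z,v)=z\wedge u(v)\bmod1,$$
the first two being defined off the creases of $G$. By Lemma \ref{frame}, $\sigma$ vanishes unless $v$ lies in a finite set $\mathcal V$, and $|\sigma|\le\sigma_0$ for some $\sigma_0$.

For irrational $t$, lift the measure $d\theta$ on $C_t$ to $\R^2\times\mathcal P$, by attaching to each point the vector $v$ of the piece of $h$ there. The resulting measure $\mu_t$ is $\widehat G$-invariant and has mass $\ell(t)$. Almost everywhere $v\wedge z\equiv t$, and so, by the definition of $\sigma$,
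\begin{equation}\label{cocycle}
\xi\circ\widehat G\equiv\xi+\sigma t\pmod 1.
\end{equation}

We compute the mean of $\sigma$. In a flat chart continued along $C_t$, put $\beta=d\theta(u(v))$. As $d\theta(v)=1$ and $dh(u(v))=1$, we have
$$\beta(\theta)+\omega'=\beta(\theta+\omega)+\sigma,\qquad\beta(\theta+\ell)=\beta(\theta)+\ell'.$$
Integration over a period gives
$$\int\sigma\,d\mu_t=\omega'\ell-\omega\ell'=:\kappa.$$
This is a non-zero constant, because $\omega$ and $\ell$ are affine and not proportional.

For a continuous function $f$ on $\R/\Z$, put $\mathcal Sf=\sum_{j=0}^{\sigma-1}f(\xi+jt)$, to be read as $-\sum_{j=\sigma}^{-1}$ if $\sigma<0$. If $f(x)=e^{2\pi ikx}$ with $k\ne0$, then \eqref{cocycle} gives
$$(e^{2\pi ikt}-1)\,\mathcal Sf=f\circ\xi\circ\widehat G-f\circ\xi,$$
so $\mathcal Sf$ has integral zero. Hence $\int\mathcal Sf\,d\mu_t=\kappa\int_0^1f$ for all $f$. For $f\ge0$ we obtain
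\begin{equation}\label{cover}
|\kappa|\int_0^1f\le\int_{\R^2\times\mathcal V}\ \sum_{|j|\le\sigma_0}f(\xi+jt)\,d\mu_t.
\end{equation}

Let $\mu$ be a vague limit of the $\mu_t$ as $t\to t_*$. Since $\ell$ is bounded, $\mu$ is finite. It is carried by pairs $(z,v)$ with $z\in L$ and $v\wedge z\equiv t_*$, and it is at most the lattice length on these lines. Inequality \eqref{cover} holds for $\mu$ and $t_*$.

Let $E$ be the part of the support of $\mu$ with $v\in\mathcal V$. Then the compact sets $\xi(E)+jt_*$, $|j|\le\sigma_0$, cover $\R/\Z$. The set $E$ lies in finitely many segments, and $\xi$ is injective and affine on each of them if they are taken short. A finite union of nowhere dense closed sets is nowhere dense. So $E$ contains $J\times\{v\}$ for a segment $J\subset L$ on a line $v\wedge z\equiv t_*$.

\medskip

\emph{Step 2: periodic points in $L$.} Suppose that $L$ contains a periodic point $p$, and let $K$ be its core. There are non-periodic points $z_n\in B$ with $z_n\to p$ and $h(z_n)\to t_*$. Infinitely many of them lie in the collar of one side of $K$, and this side is bounded by \eqref{escape}. By Proposition \ref{collar} and Lemma \ref{unique}, $h=t_*-b$ in this collar. So $t_*$ is the level of the side, and is rational.

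If $t_*$ is rational, then $J$ contains rational points, and these are periodic. This proves the first assertion. From now on $t_*$ is irrational, so $L$ contains no periodic point.

\medskip

\emph{Step 3: $L$ contains a closed polygon.} The lines carrying $\mu$ are not integral, so $\mu$ gives measure zero to the creases of $G$. It is therefore $\widehat G$-invariant. By the Poincar\'e recurrence theorem, there is a point $z\in J$ with $G^nz\in J$ for infinitely many $n$.

Suppose that no finite union of the polygonal arcs $G^nJ$ contains a simple closed curve. The points that can be joined to $J$ within such unions then form a real tree, with lattice length as its metric. Let $G^{n_0}$ generate the group of powers of $G$ that preserve this tree; this group contains all the returning iterates. Now $G^{n_0}$ is an isometry of the tree, and it has no fixed point. It therefore translates along an axis, and all its orbits tend to infinity in the tree. This contradicts the choice of $z$. So $L$ contains a simple closed polygon $C$, with edges on lines $v\wedge z\equiv t_*$.

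The annulus $B$ lies on one side of $C$. The other side is a component of $\R^2\setminus\overline B$, since $C\subset\overline B$. The map $G$ permutes these components and preserves area, and the bounded ones have finite total area. So some power $G'$ of $G$ preserves $C$ and each of its sides. It acts on $C$ as an irrational rotation.

\medskip

\emph{Step 4: $C$ is a leaf of a band.} Near an interior point of an edge of $C$, let $b$ be the signed height over that edge. Suppose that $z$ and $G'^nz$ are both such points. As $z$ is not rational, at most one crease of $G'^n$ passes through it, and this crease is transversal to the edge. Each of the two pieces maps a segment of the one edge into the other, so $b\circ G'^n=b$ near $z$.

At a vertex $z$ of $C$, define $b=b\circ G'^n$, where $G'^nz$ is not a vertex. By what we have just shown, this gives a well-defined invariant function near $C$. Its level sets near $C$ are simple closed polygons. Adding a constant makes it integral along one edge, and then everywhere by invariance.

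No two walls meet on $C$, as $C$ has no rational point. So $\ell$ and $\omega$ are affine near $C$, with rational coefficients. Their ratio is irrational on $C$, and hence not constant. We have found a band with $C$ as a leaf. It meets $B$ in points tending to $C$ whose levels tend to $t_*$, and Lemma \ref{unique} completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{struct}]
Call a band \emph{complete} if its interval has the form $(j/6,(j+1)/6)$ with $j\in\Z$. Consider the collar of a bounded side. By Lemma \ref{unique}, its extensions over subintervals of such an interval have a union that is again a band. By Propositions \ref{close} and \ref{cross}, applied to $h$ and to $-h$, this band is complete, and both its ends are collars of bounded sides.

Two complete bands are equal or disjoint, and $F$ permutes them. By Lemma \ref{wall}, the values of $\ell$ at the two ends are non-negative multiples of $1/6$, not both zero. So a complete band has area at least $1/72$. By Lemma \ref{bounded}, the complete bands form a locally finite family, which is finite in case (II) of Proposition \ref{inf}. They are the domains of type (B), with $\theta$ measured from a polygonal cross-section.

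Let $\mathcal G$ be the union of their boundaries and of the boundaries of the unbounded cores, which are finite in number. This is an invariant, locally finite polygonal graph of periodic points. Let $U$ be a component of its complement that is not a band. The boundary of a bounded core lies in the closure of the complete bands. Hence $U$ meets the boundary of no core. So either $U$ lies in a core, and is of type (P), or $U$ contains no periodic point.

In the latter event the rational points of $U$ have unbounded orbits, so we are in case (II). There are then finitely many components, and some iterate $G$ preserves $U$. Near a point of $\partial U$, the points of $U$ lie in collars. These belong to unbounded sides, since collars of bounded sides lie in bands. Thus $\partial U$ is contained in unbounded cores, and $U$ is simply connected.

By Brouwer's translation theorem \cite{Fr}, an orientation-preserving homeomorphism of the plane without fixed points has no orbit with an accumulation point. So no orbit of $G$ in $U$ accumulates in $U$. By \eqref{escape}, none accumulates on $\partial U$ either. Hence $U$ is of type (E).
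\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Part (ii) is contained in Proposition \ref{hyp}. For (i), cut the path $Y|[0,1]$ into finitely many segments, each lying in the closure of one domain $U$. We estimate the number of pieces and the slopes of their images under $F^n$. For type (P) both are bounded.

Let $U$ be of type (B). Since its ends are collars, the inverse $\Phi(\theta,t)$ of the coordinate map extends to the closed interval of levels, on which $\ell>0$. It has finitely many pieces over $0\le\theta\le\ell(t)$. After a further subdivision, our segment is $\Phi(\theta(x),t(x))$ with $\theta$ and $t$ affine, and
\begin{equation}\label{solution}
G^nY(x)=\Phi\bigl(\theta(x)+n\omega(t(x))-j\ell(t(x)),\,t(x)\bigr).
\end{equation}
Here the integer $j=n\omega/\ell+O(1)$ is chosen to bring the first argument into $[0,\ell]$. It takes $O(|n|)$ values, each on an interval. So there are $O(|n|)$ pieces, with slopes $O(|n|)$.

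Let $U$ be of type (E), and let $n>0$; negative $n$ is treated in the same way. Record the sequence of polygons of the subdivision of $F$ that an orbit visits. Call a run of steps in one polygon with unipotent linear part a \emph{block}.

Near a point of $U$, each such sequence consists of a bounded number of steps followed by one block, by Proposition \ref{inf}. Near a point of $\partial U$, orbits in $U$ follow an unbounded side, as described in Section \ref{per}. There is then one block for each edge, and a bounded number of steps at each corner. The points of $\partial U$ itself are fixed.

By compactness, each point of our segment has a sequence made of at most $e$ blocks and a bounded number of other steps, where $e$ depends only on $F$. So there are $O(n^e)$ sequences of length $n$. Each defines a convex set on which $F^n$ is affine, with linear part of norm $O(n^e)$. Lemma \ref{growth}(i) now gives the assertion.
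\end{proof}

\begin{proof}[Proof of Theorem \ref{integ}]
If $F$ has a hyperbolic cycle, then by Proposition \ref{hyp} the cycle is finite and (iii) holds. Suppose that it has none. There are no domains of type (E), and by \eqref{escape} there are no unbounded sides.

If there is no band, then there are no bounded sides either. A core then has empty boundary, so some iterate is the identity. The function $\max_n\|F^nz\|_\infty$ is a first integral, and (i) holds.

Suppose that there is a band, so that no iterate is the identity. Define
$$H=\operatorname{dist}\bigl(h,\tfrac16\Z\bigr)\ \text{ on complete bands},\qquad H(z)=\max_n\operatorname{dist}_\infty(F^nz,\mathcal G)\ \text{ elsewhere},$$
where $\operatorname{dist}_\infty$ is the distance in the maximum norm. On a domain of type (P), this is a maximum of finitely many piecewise linear functions, none of them constant on an open set. Both expressions are invariant and tend to zero at $\mathcal G$. So $H$ is a first integral. By \eqref{solution} and Lemma \ref{growth}(i), all solutions satisfy $T(r,Y)=O(r^4)$.

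Finally, take a solution with integer slopes that begins with a short segment transversal to the leaves of a band, so that $t'(x)\neq0$. The path \eqref{solution} winds at least $cn$ times round the band, where $c>0$, because $\omega/\ell$ is not constant. Its derivative is
$$t'(x)(n\omega'-j\ell')\,v+O(1)=\frac{n\kappa\,t'(x)}{\ell}\,v+O(1),$$
where $v$ is the primitive tangent vector of the leaf and $\kappa=\omega'\ell-\omega\ell'\ne0$. In each turn $v$ takes two non-parallel values from a finite set. The derivative of the path therefore has total variation at least $c'n^2$. Hence $V(r)\ge c''r^3$ for large $r$, and Lemma \ref{growth}(iii) gives $T(r,Y)\asymp r^4$. So (ii) holds.
\end{proof}

\section{Discussion}

By scaling, our theorems apply whenever the coefficients are rational multiples of one real number. This includes the equations with integer coefficients that define cellular automata. Rationality is essential to the proof: it makes periodic points dense among bounded orbits, and it enters both Lemma \ref{modular} and the congruence \eqref{cocycle}. We do not know whether Theorem \ref{dich} holds for rationally independent coefficients.

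\medskip

We have treated only autonomous equations, so the ultra-discrete Painlev\'e equations themselves are not covered. A converse for them must take a different form, since the numerical experiments in \cite{HS} indicate that bounded perturbations of a growing coefficient do not destroy finite order.

\end{document}
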